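\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[dvipsnames]{xcolor}
\usepackage[colorlinks=true, allcolors=MidnightBlue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}

\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title{Weyl's bound and orbits of reductive groups over local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constants, the supremum of the irreducible characters of a compact open subgroup of a $p$-adic reductive group at the regular elements $t$ of a given maximal torus: it is $|D(t)|^{-1/2}$, as for compact Lie groups. No condition is imposed on $p$, on the torus, or on the representations. We also prove that the characters which are non-zero at a given regular element obey a Weyl dimension formula; for a simple group of Coxeter number $h$ they have growth exponent $2/h$, and the optimal exponent for weight multiplicities is $1-2/h$. Then we show, by means of a nilpotent orbit representation, that for $\GL_n$ with $n\geq3$ the bound is not uniform in the torus.
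\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\mathcal{O}$ be the ring of integers of a non-archimedean local field $F$, with uniformiser $\pi$ and residue field $\mathbb{F}_q$ of characteristic $p$, and let $\mathbb{G}$ be a connected reductive group over $\mathcal{O}$. This paper is about the values of the irreducible characters of $\mathbb{G}(\mathcal{O})$; equivalently, about those of the finite groups $\mathbb{G}(\mathcal{O}_r)$, $\mathcal{O}_r:=\mathcal{O}/\pi^r$, for all $r$ at once.

\vspace{2mm} When $r=1$, the theory of Deligne and Lusztig \cite{DL76} controls every irreducible character on every maximal torus. It was extended to $r>1$ by Lusztig \cite{Lus04} and Stasinski \cite{Sta09}, and the generic higher Deligne--Lusztig representations are by now well understood; see \cite{CS17} and \cite{CO25}. But they no longer account for everything. Stasinski \cite{Sta11} found nilpotent orbit representations which are missed, and Chen \cite{Che20} proved that the generic ones are non-nilpotent under a condition on the centre, for reductive groups in general. The flag construction of \cite{Che20} affords the nilpotent representations of $\GL_n$ as constituents, without giving their characters, and a list of these characters cannot be expected, since the classification is a wild problem (see \cite{Nag78}). So one would like to know how much of the familiar behaviour on tori survives for \emph{all} irreducible characters, by arguments which do not go through a classification.

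\vspace{2mm} The model is a compact connected Lie group, for which Weyl's formula gives $|\chi(t)|\leq |W|\cdot|D(t)|^{-1/2}$, where $D$ is the Weyl discriminant. For a single representation of a $p$-adic group, the local boundedness of $|D|^{1/2}\chi$ is a theorem of Harish-Chandra \cite{HC99}. Kim, Shin and Templier \cite[(5.2)]{KST16} asked when such a bound is uniform over supercuspidal representations, and verified it for $\mathrm{SL}_2$. For compact $p$-adic groups, a bound of Fr\k{a}czyk shows that $\sup_\chi|\chi(t)|$ is finite at each regular element $t$; see \cite{Fra21}, and \cite[Proposition~3.1]{Szu23}, where it is applied to supercuspidal characters. As far as we know, the order of growth of this supremum near the singular elements has not been determined in higher rank.

\vspace{2mm} Let $F$ have characteristic zero, let $K$ be any compact open subgroup of a reductive group over $F$ (for example $K=\mathbb{G}(\mathcal{O})$), and let $T$ be any maximal torus, possibly wildly ramified. Our main result is that
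$$\sup_{\chi\in\Irr(K)}|\chi(t)|\ \asymp\ |D(t)|^{-1/2}\qquad\textrm{for all regular } t\in T\cap K,$$
with constants depending only on $K$ and $T$; see Theorem~\ref{thm:two-sided}. The upper bound is proved in Section~\ref{sec:descent}, in a stronger form which has the shape of Weyl's formula: on a natural neighbourhood of $t$, the function $|D|^{1/2}\chi$ is a combination of boundedly many characters of the torus, with bounded coefficients (see Theorem~\ref{thm:Weyl}). As in Harish-Chandra's work, we alternate descent to centralisers with homogeneity at the identity. What makes both steps uniform in $\chi$ is that they can be carried out within the class of irreducible characters, where integrality turns a mean square estimate into a pointwise one.

\vspace{2mm} In Section~\ref{sec:vanishing} we show that a character which is non-zero at a given regular element of $T$ has its orbit within a bounded distance of the Lie algebra of $T$, and that its degree is given, up to constants, by Weyl's dimension formula (see Proposition~\ref{prop:toral}); this leads to the lower bound above. In Section~\ref{sec:weights} we take the group to be simple, with Coxeter number $h$. We prove that every weight space of an irreducible representation $V$ has dimension $O((\dim V)^{1-2/h+\delta})$ for each $\delta>0$, where $1-2/h$ is optimal, and that the characters which are non-zero at a given regular element have growth exponent exactly $2/h$ (see Corollaries~\ref{coro:weights} and~\ref{coro:growth}).

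\vspace{2mm} It is natural to expect that the constants can also be made independent of $T$. In Section~\ref{sec:nilpotent} we show that this is false for $\GL_n(\mathcal{O})$ as soon as $n\geq3$: a regular nilpotent orbit representation of $\GL_3(\mathcal{O})$ takes values as large as $|D|^{-5/9}$ near a transvection (see Theorem~\ref{thm:failure}). This example holds whenever $\mathrm{char}\,F\neq2$. The results of Sections~\ref{sec:descent}--\ref{sec:weights} use the orbit method, and we do not prove them for $\mathcal{O}=\mathbb{F}_q[[\pi]]$, the ring considered in \cite{Che20}. Nor do we determine the best exponent that is valid for all tori together.

\section{Preliminaries}\label{sec:prelim}

Here we fix the notation and put the orbit method in the form in which it will be used. Until the end of Section~\ref{sec:weights}, $F$ is a finite extension of $\mathbb{Q}_p$. The absolute value is normalised by $|\pi|=q^{-1}$ and extended to $\overline{F}$. Representations are smooth and complex.

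\vspace{2mm} Let $\mathbf{G}$ be a connected reductive group over $F$, and let $\mathbf{T}$ be a maximal torus defined over $F$. We write $G$, $T$, $Z$ for the groups of $F$-points of $\mathbf{G}$, $\mathbf{T}$ and the centre, and $\mathfrak{g}$, $\mathfrak{t}$, $\mathfrak{z}$ for their Lie algebras. Let $\Phi$ be the set of roots of $\mathbf{T}$ over $\overline{F}$; a root and its differential are denoted by the same letter. Put $2N:=|\Phi|$, $\ell:=\dim\mathbf{T}$, and
$$D(t):=\prod_{\alpha\in\Phi}(1-\alpha(t))\qquad(t\in T).$$
We call $t$ \emph{regular} if $D(t)\neq0$. Let $K\subseteq G$ be a compact open subgroup, and put $T_K:=T\cap K$. Unless otherwise indicated, the constants implied by $\ll$ and $\asymp$ depend only on $\mathbf{G}$, $\mathbf{T}$, $K$ and the choices made in this section.

\vspace{2mm} Choose an $\Ad(K)$-stable $\mathcal{O}$-lattice $\mathfrak{k}\subseteq\mathfrak{g}$, so small that $[\mathfrak{k},\mathfrak{k}]\subseteq p^2\mathfrak{k}$ and that $\exp$ maps $\mathfrak{k}$ injectively into $K$. By the Campbell--Hausdorff formula, the sets $K_m:=\exp(\pi^m\mathfrak{k})$, $m\geq0$, are uniform pro-$p$ groups, open and normal in $K$, and $\exp$ takes the cosets of $\pi^m\mathfrak{k}$ in $\mathfrak{k}$ to the cosets of $K_m$ in $K_0$. In particular $\exp$ preserves Haar measures. For $Y\in\mathfrak{t}\cap\mathfrak{k}$ and $\alpha\in\Phi$ we have
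\begin{equation}\label{eq:roots}
|\alpha(\exp Y)-1|=|\alpha(Y)|\leq|p|^2.
\end{equation}

\vspace{2mm} Fix a non-degenerate invariant symmetric bilinear form $\mu$ on $\mathfrak{g}$, so that $\mathfrak{g}=\mathfrak{t}\oplus\mathfrak{t}^{\perp}$, and a non-trivial additive character $\phi$ of $F$. Write $\phi_X(Y):=\phi(\mu(X,Y))$, and let $\Lambda$ be the $K$-stable $\mathcal{O}$-lattice of those $X$ for which $\phi_X$ is trivial on $2\mathfrak{k}$. Then $\mathfrak{g}/\pi^{-m}\Lambda$ is the character group of $2\pi^m\mathfrak{k}$. (The factor $2$ matters only when $p=2$.) We need the following weak form of Kirillov's formula.

\begin{thm}[Howe, Jaikin-Zapirain, Boyarchenko--Sabitova]\label{thm:Kirillov}
Let $m\geq0$ and $\tau\in\Irr(K_m)$. Then there is a $K_m$-orbit $\omega\subseteq\mathfrak{g}/\pi^{-m}\Lambda$ such that, on $2\pi^m\mathfrak{k}$, the function $\tau\circ\exp$ is a positive multiple of $\sum_{X\in\omega}\phi_X$.
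\end{thm}
\begin{proof}
See \cite{How77} for odd $p$, and \cite[\S2]{JZ06} or \cite[\S\S2--3]{BS08} for all $p$.
\end{proof}

Put $P:=\exp(2\mathfrak{k})$. For a $K$-orbit $\Omega\subseteq\mathfrak{g}/\Lambda$ define a function on $P$ by
$$\kappa_\Omega(\exp Y):=|\Omega|^{-1/2}\sum_{X\in\Omega}\phi_X(Y).$$
These functions are $K$-invariant and orthonormal.

\begin{lemm}\label{lemm:orbit map}
For each $\chi\in\Irr(K)$ there is a unique $K$-orbit $\Omega(\chi)\subseteq\mathfrak{g}/\Lambda$ such that $\chi|_P=a_\chi\kappa_{\Omega(\chi)}$, where $1\leq a_\chi\leq[K:P]^{1/2}$. Each $K$-orbit arises from at least one and at most $[K:P]$ characters.
\end{lemm}
\begin{proof}
By Clifford theory $\chi|_{K_0}$ is a multiple of a sum of $K$-conjugate irreducible characters, so Theorem~\ref{thm:Kirillov} gives $\Omega(\chi)$ and $a_\chi>0$. We have $a_\chi^2=\langle\chi,\chi\rangle_P\geq1$. By Frobenius reciprocity and the $K$-invariance of $\kappa_\Omega$,
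$$\sum_{\Omega(\chi)=\Omega}a_\chi^2=\langle\mathrm{Ind}_P^K\kappa_\Omega,\mathrm{Ind}_P^K\kappa_\Omega\rangle_K=[K:P],$$
which gives the rest.
\end{proof}

We say that $X\in\mathfrak{g}$ \emph{lies over} $\Omega$ if $X+\Lambda\in\Omega$. Put
$$d(X):=\left|([\mathfrak{k},X]+\Lambda)/\Lambda\right|,\qquad \Delta(\xi):=\prod_{\alpha\in\Phi}\max(1,|\alpha(\xi)|)^{1/2}\qquad(X\in\mathfrak{g},\ \xi\in\mathfrak{t}).$$

\begin{lemm}\label{lemm:size}
We have:
\begin{itemize}
\item[(i)] If $X$ lies over $\Omega(\chi)$, then $\chi(1)^2\asymp|\Omega(\chi)|\asymp d(X)$.
\item[(ii)] $d(X)\leq q^{2jN}d(\pi^jX)$ for all $X\in\mathfrak{g}$ and $j\geq0$.
\item[(iii)] If $B\subseteq\mathfrak{g}$ is bounded, then $d(\xi+b)\asymp_B\Delta(\xi)^2$ for all $\xi\in\mathfrak{t}$ and $b\in B$.
\end{itemize}
\end{lemm}
\begin{proof}
(i): The first relation follows from Lemma~\ref{lemm:orbit map}. For $Y\in\mathfrak{k}$ we have $\ad(Y)\Lambda\subseteq p^2\Lambda$, so $\sum_{i\geq0}\ad(Y)^i/(i+1)!$ is an automorphism of $\Lambda$. Hence $\exp Y$ fixes $X+\Lambda$ if and only if $[Y,X]\in\Lambda$. As $\exp$ preserves measures, the $K_0$-orbit of $X+\Lambda$ has $d(X)$ elements, and $K_0$ has finite index in $K$.

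\vspace{2mm} (ii): Since $\dim[\mathfrak{g},X]\leq2N$, the finite $\mathcal{O}$-module $M:=([\mathfrak{k},X]+\Lambda)/\Lambda$ is generated by $2N$ elements. Therefore $d(X)/d(\pi^jX)=|M/\pi^jM|\leq q^{2jN}$.

\vspace{2mm} (iii): Replacing $\mathfrak{k}$ and $\Lambda$ by other lattices in the definition of $d(X)$ changes it by a factor bounded independently of $X$. Enlarging $\Lambda$ so as to contain $[\mathfrak{k},B]$, we may thus assume $b=0$. Extension of scalars to a splitting field $E$ of $\mathbf{T}$ raises $d(\xi)$ to the power $[E:F]$. Over $E$ we may take both lattices to be one which is compatible with the root space decomposition, and the cardinality is then $\Delta(\xi)^{2[E:F]}$.
\end{proof}

If $\chi$ is a character of $K/K_r$, then every $X$ lying over $\Omega(\chi)$ belongs to $\pi^{-r}\Lambda$. So (i) and (ii) give
\begin{equation}\label{eq:degree}
\chi(1)\ll q^{rN}\qquad\textrm{for all }\chi\in\Irr(K/K_r).
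\end{equation}

\section{Descent and rescaling}\label{sec:descent}

In this section we prove the upper bound. The first step expresses an irreducible character, near a semisimple element, through boundedly many irreducible characters of the centraliser. The averaging over Galois conjugates in its proof goes back to Burnside; for regular $s$ the lemma recovers the boundedness theorem of Fr\k{a}czyk quoted in Section~\ref{sec:intro}.

\begin{lemm}\label{lemm:descent}
Let $s\in K$ be semisimple, let $\mathbf{L}:=Z_{\mathbf{G}}(s)^\circ$, and let $H$ be a sufficiently small compact open subgroup of $\mathbf{L}(F)\cap K$. Then there is a constant $C$ such that, for every $\chi\in\Irr(K)$,
$$\chi(sx)=\sum_{\tau\in\Irr(H)}c_\tau\,\tau(x)\qquad(x\in H),$$
where at most $C$ of the $c_\tau$ are non-zero and $\sum_\tau|c_\tau|\leq C$.
\end{lemm}
\begin{proof}
Take $H$ so small that $\Ad(sx)-1$ is invertible on $\mathfrak{g}/\mathrm{Lie}\,\mathbf{L}$ for all $x\in H$. Then
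$$K\times H\longrightarrow K,\qquad(k,x)\longmapsto ksxk^{-1}$$
is a submersion of compact $F$-analytic manifolds. So the image of the Haar probability measure has a locally constant density (see \cite[Theorem~11]{HC70}); let $C$ be its maximum. It follows that
\begin{equation}\label{eq:mean square}
\int_H|\chi(sx)|^2\,dx\leq C\int_K|\chi(k)|^2\,dk=C\qquad\textrm{for all }\chi\in\Irr(K).
\end{equation}

\vspace{2mm} Let $V$ afford $\chi$. As $s$ commutes with $H$, we have the stated expansion with $c_\tau$ the trace of $s$ on $\mathrm{Hom}_H(\tau,V)$. Let $E$ be a cyclotomic field which splits the finite group $K/\ker\chi$ and all its subgroups; then the $c_\tau$ are algebraic integers in $E$. For $\sigma\in\mathrm{Gal}(E/\mathbb{Q})$, the conjugate $\chi^\sigma$ is again irreducible, and $\chi^\sigma(sx)=\sum_\tau\sigma(c_\tau)\tau^\sigma(x)$. So \eqref{eq:mean square} gives
$$\sum_\tau|\sigma(c_\tau)|^2\leq C\qquad\textrm{for every }\sigma.$$
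Now average over $\sigma$. A non-zero algebraic integer has norm at least $1$ in absolute value, so by the inequality of arithmetic and geometric means each non-zero $c_\tau$ contributes at least $1$. Thus there are at most $C$ of them, and $\sum_\tau|c_\tau|\leq C$ by the Cauchy--Schwarz inequality.
\end{proof}

This says nothing when $s$ is central. There we use instead that a dilated irreducible character is proportional to another irreducible character of the same group.

\begin{lemm}\label{lemm:rescaling}
For every $\chi\in\Irr(K)$ and $j\geq0$ there are $\chi'\in\Irr(K)$ and a real number $b$ with $0<b\ll q^{jN}$, such that
$$\chi(\exp(\pi^jY))=b\cdot\chi'(\exp Y)\qquad\textrm{for all }Y\in2\mathfrak{k}.$$
\end{lemm}
\begin{proof}
Let $\Omega:=\Omega(\chi)$. Multiplication by $\pi^j$ maps $\Omega$ equivariantly onto a $K$-orbit $\Omega'$, so all its fibres have $|\Omega|/|\Omega'|$ elements, and
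$$\kappa_\Omega(\exp(\pi^jY))=(|\Omega|/|\Omega'|)^{1/2}\,\kappa_{\Omega'}(\exp Y).$$
By Lemma~\ref{lemm:orbit map} there is a $\chi'$ with $\Omega(\chi')=\Omega'$. The identity then holds with $b=a_\chi a_{\chi'}^{-1}(|\Omega|/|\Omega'|)^{1/2}$, and $b\ll q^{jN}$ by Lemmas~\ref{lemm:orbit map} and~\ref{lemm:size}.
\end{proof}

The neighbourhoods on which we shall expand the characters are the following.

\begin{defi}
For an open subgroup $U\subseteq T_K$, a number $0<\epsilon<1$, and a regular $t\in T_K$, put
$$U_\epsilon(t):=\{x\in U\mid|\alpha(x)-1|\leq\epsilon\,|\alpha(t)-1|\textrm{ for all }\alpha\in\Phi\}.$$
This is an open subgroup of $T_K$, and $|D|$ is constant on $tU_\epsilon(t)$.
\end{defi}

\begin{thm}\label{thm:Weyl}
There are $U$, $\epsilon$ and a constant $C$ with the following property. For every $\chi\in\Irr(K)$ and every regular $t\in T_K$ there are characters $\theta_1,\ldots,\theta_k$ of $U_\epsilon(t)$ and complex numbers $c_1,\ldots,c_k$, with $k\leq C$ and $\sum_i|c_i|\leq C$, such that
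$$\chi(tx)=|D(t)|^{-1/2}\sum_{i=1}^kc_i\,\theta_i(x)\qquad\textrm{for all }x\in U_\epsilon(t).$$
In particular $|\chi(t)|\leq C|D(t)|^{-1/2}$.
\end{thm}
\begin{proof}
We use induction on $|\Phi|$, for all triples $(\mathbf{G},\mathbf{T},K)$ together. If $\Phi$ is empty then $K$ is abelian and there is nothing to prove. Call a subset $S\subseteq T_K$ \emph{good} if, for some $(U,\epsilon,C)$, the assertion holds for all $\chi$ and all regular $t\in S$. The assertion is preserved when $U$ or $\epsilon$ is made smaller, so a finite union of good sets is good.

\vspace{2mm} Step I: \emph{Every compact subset of $T_K\setminus Z$ is good.} It suffices to find a good neighbourhood of each $s\in T_K\setminus Z$. The group $\mathbf{L}=Z_{\mathbf{G}}(s)^\circ$ is connected reductive and contains $\mathbf{T}$, and its root system $\Phi_s=\{\alpha\in\Phi\mid\alpha(s)=1\}$ is smaller than $\Phi$. Choose $H$ as in Lemma~\ref{lemm:descent}, and so small that $|\alpha(sy)-1|=|\alpha(s)-1|$ for all $y\in T\cap H$ and $\alpha\notin\Phi_s$. Let $(U,\epsilon,C)$ be given by the induction hypothesis for $(\mathbf{L},\mathbf{T},H)$.

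\vspace{2mm} Let $t=sy$ be regular, with $y\in T\cap H$. As $\alpha(t)=\alpha(y)$ for $\alpha\in\Phi_s$, the element $y$ is regular in $\mathbf{L}$, and $U_\epsilon(t)$ is contained in the corresponding group for $y$ and $\mathbf{L}$. Moreover $|D(t)|$ is a constant multiple of $|D_{\mathbf{L}}(y)|$, the constant depending only on $s$. Now write $\chi(tx)=\sum_\tau c_\tau\tau(yx)$ by Lemma~\ref{lemm:descent}, and expand each $\tau(yx)$ by the induction hypothesis. This shows that $s(T\cap H)$ is good.

\vspace{2mm} Step II: Put $\mathfrak{t}':=\mathfrak{t}\cap[\mathfrak{g},\mathfrak{g}]$ and $\mathfrak{s}:=\mathfrak{t}'\cap2\mathfrak{k}$. We show that \emph{the open subgroup $(Z\cap K)\exp(\mathfrak{s})$ of $T_K$ is good}. The roots have no common zero on $\mathfrak{t}'\setminus\{0\}$, so by \eqref{eq:roots} the compact set $\exp(\mathfrak{s}\setminus\pi\mathfrak{s})$ does not meet $Z$. By Step~I it is good, say for $(U',\epsilon',C')$. Choose $\epsilon\leq\epsilon'$ so small that every $A\in\mathfrak{t}'$ with $\max_\alpha|\alpha(A)|\leq\epsilon$ satisfies $A\in\mathfrak{s}$ and $\exp A\in U'$. Put $U:=\exp((\mathfrak{z}\cap\mathfrak{k})\oplus\mathfrak{s})$.

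\vspace{2mm} A regular element of our subgroup can be written as $t=z\exp(\pi^jY)$, with $z\in Z\cap K$, $j\geq0$ and $Y\in\mathfrak{s}\setminus\pi\mathfrak{s}$. Put $t':=\exp Y$. By \eqref{eq:roots}, $t'$ is regular and
\begin{equation}\label{eq:D scaling}
|D(t)|^{-1/2}=q^{jN}|D(t')|^{-1/2}.
\end{equation}
Write $x\in U_\epsilon(t)$ as $\exp(A_0+\pi^jA)$, with $A_0\in\mathfrak{z}\cap\mathfrak{k}$ and $A\in\mathfrak{t}'$. Again by \eqref{eq:roots}, we have $|\alpha(A)|\leq\epsilon|\alpha(Y)|\leq\epsilon$ for all $\alpha$. Hence $A\in\mathfrak{s}$, and $x':=\exp A$ lies in $U'_{\epsilon'}(t')$. Let $\omega$ be the character by which $Z\cap K$ acts in $\chi$. Then Lemma~\ref{lemm:rescaling} gives
$$\chi(tx)=\omega(z)\,\omega(\exp A_0)\,\chi(\exp(\pi^j(Y+A)))=\omega(z)\,\omega(\exp A_0)\cdot b\cdot\chi'(t'x'),$$
where $b\ll q^{jN}$, and where $b$ and $\chi'$ do not depend on $x$. Both $x\mapsto\exp A_0$ and $x\mapsto x'$ are homomorphisms on $U_\epsilon(t)$. So the expansion of $\chi'$ at $t'$, together with \eqref{eq:D scaling}, gives the required expansion of $\chi$ at $t$.

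\vspace{2mm} The complement of $(Z\cap K)\exp(\mathfrak{s})$ in $T_K$ is compact and does not meet $Z$. So $T_K$ is good by Steps~I and~II.
\end{proof}

\section{Orbits and (non-)vanishing}\label{sec:vanishing}

We now ask which characters can be non-zero at a given regular element. The answer is that they resemble the representations attached to characters of the torus, whatever the torus may be.

\begin{prop}\label{prop:toral}
Let $g\in T_K$ be regular. Then there is a lattice $B\subseteq\mathfrak{t}^\perp$, depending on $g$, such that every $\chi\in\Irr(K)$ with $\chi(g)\neq0$ has an element $\xi+b$ lying over $\Omega(\chi)$, with $\xi\in\mathfrak{t}$ and $b\in B$. For any such element,
$$\chi(1)\asymp_g\prod_{\alpha\in\Phi}\max(1,|\alpha(\xi)|)^{1/2}.$$
\end{prop}
\begin{proof}
Let $U\subseteq T_K$ be an open subgroup such that $gU$ consists of regular elements. The conjugation map $K\times gU\to K$ is a submersion, so its image contains $gK_m$ for some $m$.

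\vspace{2mm} Suppose that $\chi(g)\neq0$. The element $g$ permutes the isotypic components of $\chi|_{K_m}$, so it must preserve one of them, say that of $\tau\in\Irr(K_m)$. Hence $g$ preserves the $K_m$-orbit $\omega\subseteq\mathfrak{g}/\pi^{-m}\Lambda$ which Theorem~\ref{thm:Kirillov} attaches to $\tau$. Expand $\chi\circ\exp$ on $2\pi^m\mathfrak{k}$ by means of Theorem~\ref{thm:Kirillov}, and also by means of Lemma~\ref{lemm:orbit map}. All coefficients are positive, so $\omega$ is contained in the image of $\Omega(\chi)$. Thus there are an $X$ lying over $\Omega(\chi)$ and an element $g'\in gK_m$ such that
$$(\Ad(g')-1)X\in\pi^{-m}\Lambda.$$
After conjugating $X$ and $g'$ by an element of $K$, we may assume that $g'\in gU$. The operator $\Ad(g')-1$ is zero on $\mathfrak{t}$ and invertible on $\mathfrak{t}^\perp$, and its inverse on $\mathfrak{t}^\perp$ stays bounded as $g'$ runs over the compact set $gU$. So the $\mathfrak{t}^\perp$-component of $X$ lies in a lattice depending only on $g$. The formula for $\chi(1)$ now follows from Lemma~\ref{lemm:size}.
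\end{proof}

When $\xi$ is far from the walls, the error term $b$ can be removed.

\begin{lemm}\label{lemm:Hensel}
For every lattice $B\subseteq\mathfrak{t}^\perp$ there is an $R$ with the following property: if $b\in B$, and if $\xi\in\mathfrak{t}$ satisfies $|\alpha(\xi)|\geq R$ for all $\alpha\in\Phi$, then $\xi+b$ is $K$-conjugate to an element of $\mathfrak{t}$.
\end{lemm}
\begin{proof}
Use the norm on $\mathfrak{g}$ whose unit ball is $\mathfrak{k}$. There is an $A\in\mathfrak{t}^\perp$ with $[\xi,A]=b$ and $\|A\|\ll\|b\|/R$. For large $R$ it lies in $\mathfrak{k}$, and
$$\Ad(\exp A)(\xi+b)=\xi+\sum_{i\geq1}\left(\frac{1}{i!}-\frac{1}{(i+1)!}\right)\ad(A)^ib.$$
The sum has norm $\ll\|b\|^2/R$. So, if $R$ is large in terms of $B$, the right-hand side is $\xi'+b'$ with $\xi'\in\mathfrak{t}$, $b'\in\mathfrak{t}^\perp$, $\|b'\|\leq\|b\|/2$, and $|\alpha(\xi')|=|\alpha(\xi)|$ for all $\alpha$. Repeating this step gives a sequence of conjugating elements which converges in $K_0$.
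\end{proof}

We can now determine the supremum.

\begin{thm}\label{thm:two-sided}
For all regular $t\in T_K$ we have
$$\sup_{\chi\in\Irr(K)}|\chi(t)|\asymp|D(t)|^{-1/2},$$
with constants independent of $t$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:Weyl} only the lower bound remains. Fix $t$; in this proof $r\to\infty$.

\vspace{2mm} Let $I$ be the index of $\mathfrak{k}':=(\mathfrak{k}\cap\mathfrak{t})\oplus(\mathfrak{k}\cap\mathfrak{t}^\perp)$ in $\mathfrak{k}$. The determinant of $1-\Ad(t)$ on $\mathfrak{t}^\perp$ is $D(t)$. So for large $r$ the lattice $\{Y\in\mathfrak{k}'\mid(\Ad(t)-1)Y\in\pi^r\mathfrak{k}'\}$ has index $q^{2rN}|D(t)|$ in $\mathfrak{k}'$. The exponentials of its elements commute with $t$ modulo $K_r$. By the orthogonality relations, for large $r$,
\begin{equation}\label{eq:column}
\sum_{\chi\in\Irr(K/K_r)}|\chi(t)|^2=|C_{K/K_r}(t)|\geq I^{-1}q^{r\ell}|D(t)|^{-1}.
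\end{equation}

\vspace{2mm} Next we count the non-zero terms of this sum. Take $B$ from Proposition~\ref{prop:toral} for $g=t$, and then $R$ from Lemma~\ref{lemm:Hensel}. If $\chi\in\Irr(K/K_r)$ and $\chi(t)\neq0$, some $\xi+b\in\pi^{-r}\Lambda$ lies over $\Omega(\chi)$. The elements of this form for which $|\alpha(\xi)|<R$ for some root fall into $o(q^{r\ell})$ classes modulo $\Lambda$, because the root hyperplanes have measure zero in $\mathfrak{t}$. Each of the others is $K$-conjugate to an element of $\mathfrak{t}\cap\pi^{-r}\Lambda$, and this lattice consists of $q^{r\ell}$ classes modulo $\mathfrak{t}\cap\Lambda$. So, by Lemma~\ref{lemm:orbit map}, there are at most $([K:P]+o(1))q^{r\ell}$ non-zero terms. Comparing with \eqref{eq:column} we get
$$\sup_\chi|\chi(t)|^2\geq I^{-1}[K:P]^{-1}|D(t)|^{-1},$$
as desired.
\end{proof}

\begin{remark}
The constants in Theorems~\ref{thm:Weyl} and~\ref{thm:two-sided} can be chosen uniformly on any finite union of $K$-conjugacy classes of tori. For $K=\mathbb{G}(\mathcal{O})$ this covers all the maximal tori of the group scheme $\mathbb{G}$, that is, all the tori of higher Deligne--Lusztig theory. If $\mathbf{G}$ is anisotropic and $K=G$, it covers all maximal tori; so for these groups the bound \cite[(5.2)]{KST16} holds, and is sharp at every regular element.
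\end{remark}

\section{Weights and representation growth}\label{sec:weights}

In this section $\mathbf{G}$ is absolutely almost simple with Coxeter number $h$, so that $2N=h\ell$. Both applications rest on the following elementary estimate.

\begin{lemm}\label{lemm:integrable}
Let $\sigma\geq0$. The function $\prod_{\alpha\in\Phi}|\alpha(Y)|^{-\sigma}$ is locally integrable on $\mathfrak{t}\setminus\{0\}$ if $\sigma<1/(h-1)$, and on $\mathfrak{t}$ if $\sigma<1/h$.
\end{lemm}
\begin{proof}
Let $\Psi$ be a Galois-stable parabolic subsystem of $\Phi$, and put $f_\Psi:=\prod_{\alpha\in\Psi}|\alpha|^{-\sigma}$. We claim that $f_\Psi$ is locally integrable on $\mathfrak{t}$, provided that $\sigma|\Psi'|<\mathrm{rk}\,\Psi'$ for every non-empty parabolic subsystem $\Psi'\subseteq\Psi$. Indeed, $f_\Psi$ descends to the quotient of $\mathfrak{t}$ by the common kernel of $\Psi$, which has dimension $\mathrm{rk}\,\Psi$. Near a non-zero point of this quotient it is a constant multiple of $f_{\Psi'}$ for a smaller $\Psi'$, so it is locally integrable there by induction. By homogeneity, the integrals over the shells about the origin form a geometric series of ratio $q^{\sigma|\Psi|-\mathrm{rk}\,\Psi}<1$. This proves the claim.

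\vspace{2mm} The Coxeter number of an irreducible root system is one more than the height of its highest root. So every irreducible component of a proper parabolic subsystem $\Psi$ has Coxeter number at most $h-1$, whence $|\Psi|\leq(h-1)\,\mathrm{rk}\,\Psi$. Since $|\Phi|=h\ell$, and since near a non-zero point $f_\Phi$ is a constant multiple of $f_\Psi$ for a proper $\Psi$, the lemma follows from the claim.
\end{proof}

For a representation $V$ of $K$ and a character $\theta$ of $T_K$, let $V_\theta$ be the $\theta$-weight space.

\begin{coro}\label{coro:weights}
For every $\delta>0$, every irreducible representation $V$ of $K$, and every $\theta$,
$$\dim V_\theta\ll_\delta(\dim V)^{1-2/h+\delta}.$$
The exponent $1-2/h$ cannot be lowered.
\end{coro}
\begin{proof}
Let $\chi$ be the character of $V$, and let $0<s<2/h$; note that $s<1$. By Theorem~\ref{thm:Weyl},
$$\dim V_\theta\leq\int_{T_K}|\chi(t)|\,dt\ll\chi(1)^{1-s}\int_{T_K}|D(t)|^{-s/2}\,dt.$$
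For $t_0\in T_K$ and small $Y\in\mathfrak{t}$ we have $|D(t_0\exp Y)|\gg_{t_0}\prod_{\alpha\in\Phi}|\alpha(Y)|$. So the last integral is finite by Lemma~\ref{lemm:integrable}.

\vspace{2mm} Now fix $\xi\in\mathfrak{t}$ on which no root vanishes, and let $V_r$ be an irreducible representation whose orbit contains $\pi^{-r}\xi+\Lambda$. Then $\dim V_r\asymp_\xi q^{rN}$ by Lemma~\ref{lemm:size}. By Lemma~\ref{lemm:orbit map}, $K_{r+c}$ acts trivially on $V_r$ for some $c$ independent of $r$, so $V_r$ has $O(q^{r\ell})$ weights. One of them therefore has multiplicity $\gg_\xi q^{r(N-\ell)}\asymp_\xi(\dim V_r)^{1-2/h}$.
\end{proof}

\begin{coro}\label{coro:growth}
Let $g\in T_K$ be regular. Then the Dirichlet series
$$\zeta_g(s):=\sum_{\chi\in\Irr(K),\ \chi(g)\neq0}\chi(1)^{-s}$$
has abscissa of convergence $2/h$.
\end{coro}
\begin{proof}
For each $\chi$ in the sum choose $\xi$ as in Proposition~\ref{prop:toral}. By Lemma~\ref{lemm:orbit map}, the resulting map to $\mathfrak{t}/(\mathfrak{t}\cap\Lambda)$ has bounded fibres. As $\Delta$ varies by a bounded factor on the cosets of $\mathfrak{t}\cap\Lambda$, we get $\zeta_g(s)\ll_{g,s}\int_{\mathfrak{t}}\Delta(\xi)^{-s}\,d\xi$ for $s>0$. Let $\mathfrak{s}\subseteq\mathfrak{t}$ be a lattice. For $j\geq0$,
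$$\int_{\pi^{-j}(\mathfrak{s}\setminus\pi\mathfrak{s})}\Delta(\xi)^{-s}\,d\xi\leq q^{j(\ell-Ns)}\int_{\mathfrak{s}\setminus\pi\mathfrak{s}}\prod_{\alpha\in\Phi}|\alpha(Y)|^{-s/2}\,dY.$$
If $2/h<s<2/(h-1)$, the last integral is finite by Lemma~\ref{lemm:integrable}, and $\ell-Ns<0$. So $\zeta_g(s)$ converges for $s>2/h$.

\vspace{2mm} Conversely, by \eqref{eq:column} and Theorem~\ref{thm:Weyl}, for large $r$ the number of $\chi\in\Irr(K/K_r)$ with $\chi(g)\neq0$ is $\gg q^{r\ell}$. By \eqref{eq:degree} they all have degree $\ll q^{rN}$. So $\zeta_g(s)$ diverges for $0<s<\ell/N=2/h$.
\end{proof}

\begin{remark}
Larsen and Lubotzky \cite{LL08} proved that the zeta function of all the irreducible characters of $K$ has abscissa at least $2/h$, and at least $1/15$ if $\mathbf{G}$ is isotropic. So, for an isotropic group with $h>30$, the characters which are non-zero at a given regular element have a strictly smaller growth exponent than $\Irr(K)$.
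\end{remark}

\section{On the regular nilpotent orbit}\label{sec:nilpotent}

In this section $F$ may have any characteristic, $\mathbb{G}=\GL_n$ with $n\geq2$, and $r\geq2$. Write $G_r:=\GL_n(\mathcal{O}_r)$ and $N=n(n-1)/2$, let $B_r$ be the upper triangular subgroup, and let $\psi$ be a character of $\mathcal{O}_r$ which is non-trivial on $\pi^{r-1}\mathcal{O}_r$. As in \cite{Che20}, the orbit of an irreducible character of $G_r$ is the conjugacy class in $M_n(\mathbb{F}_q)$ which describes its restriction to $1+\pi^{r-1}M_n(\mathcal{O}_r)$.

\vspace{2mm} Let $e:=\sum_iE_{i,i+1}$, and let $\Omega\subseteq M_n(\mathcal{O}_r)$ be its conjugacy class. A matrix with regular reduction is conjugate to a companion matrix, so $\Omega$ consists of the matrices with regular reduction and characteristic polynomial $x^n$. Put
$$\St_r(g):=q^{-rN}\sum_{X\in\Omega}\psi(\Tr(Xg))\qquad(g\in G_r).$$
The alternating sum in the next proof shows that this is the Steinberg character of Lees \cite{Lee78} (see also \cite{Cam07}), whose irreducibility is known. We include the short argument, since it is this Fourier expression that we need.

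\begin{prop}\label{prop:Steinberg}
The function $\St_r$ is an irreducible character of $G_r$, of degree $(1-q^{-1})^{n-1}[G_r:B_r]$, and its orbit is the regular nilpotent one.
\end{prop}
\begin{proof}
Let $\mathfrak{n}$ be the set of strictly upper triangular matrices over $\mathcal{O}_r$, and let $\mathfrak{n}^\circ\subseteq\mathfrak{n}$ consist of those for which all the entries $X_{i,i+1}$ are units. Each $X\in\Omega$ lies in $y\mathfrak{n}^\circ y^{-1}$ for exactly one coset $yB_r$, the one given by the flag of kernels of the powers of $X$. As $|\mathfrak{n}^\circ|=q^{rN}(1-q^{-1})^{n-1}$, this gives the value of $\St_r(1)$.

\vspace{2mm} For $J\subseteq\{1,\ldots,n-1\}$ put
$$\mathfrak{n}_J:=\{X\in\mathfrak{n}\mid X_{i,i+1}\in\pi\mathcal{O}_r\textrm{ for }i\in J\}.$$
Its annihilator under the trace form is the subalgebra spanned by the upper triangular matrices and the $\pi^{r-1}E_{i+1,i}$, $i\in J$. Let $H_J$ be the unit group of this subalgebra. Then $|\mathfrak{n}_J|=q^{rN-|J|}$ and $|H_J|=q^{|J|}|B_r|$. From $1_{\mathfrak{n}^\circ}=\sum_J(-1)^{|J|}1_{\mathfrak{n}_J}$ we get
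$$\St_r=\sum_J(-1)^{|J|}\,\mathrm{Ind}_{H_J}^{G_r}1.$$
So $\St_r$ is a virtual character, and $\langle\St_r,\St_r\rangle=\sum_J(-1)^{|J|}\langle\St_r,1\rangle_{H_J}$.

\vspace{2mm} The set $H_J$ is stable under adding elements of $\mathfrak{n}$, diagonal matrices divisible by $\pi$, and multiples of $\pi^{r-1}E_{i+1,i}$ with $i\in J$. So $X\in\Omega$ can contribute to $\langle\St_r,1\rangle_{H_J}$ only if
$$X=X'+\pi^{r-1}\mathrm{diag}(a_1,\ldots,a_n)\qquad\textrm{with }X'\in\mathfrak{n}_J,\ a_i\in\mathbb{F}_q.$$
Such a matrix lies in $\Omega$ if and only if $X'\in\mathfrak{n}^\circ$ and $\sum_ia_i=0$. Hence the terms with $J\neq\emptyset$ vanish. For $J=\emptyset$, summing over the $a_i$ forces the diagonal entries of the element of $B_r$ to be congruent modulo $\pi$, and we get
$$\langle\St_r,1\rangle_{B_r}=q^{-rN}|\mathfrak{n}^\circ|\cdot q^{n-1}\cdot(q-1)^{1-n}=1.$$
Thus $\St_r$ has norm $1$ and positive degree, so it is irreducible. Its orbit is read off from the definition.
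\end{proof}

\begin{lemm}\label{lemm:transvection}
Let $u:=1+E_{1,2}\in G_r$ and $f_j:=q^{j-\lceil j/n\rceil}$. Then
$$\frac{\St_r(u)}{\St_r(1)}=\frac{f_r-f_{r-1}}{(1-q^{1-n})\,|\mathbb{P}^{n-1}(\mathcal{O}_r)|}.$$
\end{lemm}
\begin{proof}
The group $G_r$ acts transitively on the pairs $(v,\lambda)$, where $v$ is a primitive column vector, $\lambda$ is a primitive row vector, and $\lambda v=0$. The conjugates of $u$ are the matrices $1+v\lambda$. So the left-hand side is the average of $\psi(\lambda ev)$ over these pairs.

\vspace{2mm} For fixed $v$, the vector $\lambda$ runs over the primitive elements of the dual of $\mathcal{O}_r^n/\mathcal{O}_rv\cong\mathcal{O}_r^{n-1}$. The average over $\lambda$ is therefore $(\delta_r-q^{1-n}\delta_{r-1})/(1-q^{1-n})$, where $\delta_j$ is $1$ if the line spanned by $v$ is $e$-stable modulo $\pi^j$, and is $0$ otherwise. The $e$-stable lines in $\mathcal{O}_j^n$ are spanned by the vectors $(1,a,\ldots,a^{n-1})$ with $a^n=0$, so there are $f_j$ of them. Each line over $\mathcal{O}_{r-1}$ has $q^{n-1}$ lifts to $\mathcal{O}_r$, and the formula follows by averaging over $v$.
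\end{proof}

We compare this value with the discriminant of a lift of $u$. For a semisimple $g\in\GL_n(\mathcal{O})$ with eigenvalues $\lambda_i$ we have $|D(g)|^{1/2}=\prod_{i<j}|\lambda_i-\lambda_j|$.

\begin{thm}\label{thm:failure}
Suppose that $n\geq3$ and $\mathrm{char}\,F\neq2$. For every positive multiple $r$ of $2n$ there is a regular element $g_r\in\GL_n(\mathcal{O})$, diagonalisable over $F$, such that
$$|D(g_r)|^{1/2}\cdot\St_r(g_r)\asymp q^{r(1/2-1/n)},$$
with constants independent of $r$. In particular, no bound $|\chi(g)|\leq C|D(g)|^{-1/2}$ holds for all irreducible characters $\chi$ and all regular semisimple elements $g$ of $\GL_n(\mathcal{O})$. For $n=3$ we have $\St_r(g_r)\asymp|D(g_r)|^{-5/9}$.
\end{thm}
\begin{proof}
Fix distinct elements $c_3,\ldots,c_n\in\mathcal{O}$, and let $g_r$ be the block diagonal matrix
$$g_r:=\begin{bmatrix}1&1\\ \pi^r&1\end{bmatrix}\oplus\mathrm{diag}(1+\pi^rc_3,\ldots,1+\pi^rc_n).$$
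Its image in $G_r$ is $u$, and its eigenvalues are $1\pm\pi^{r/2}$ and the $1+\pi^rc_i$. Of the $N$ differences of eigenvalues, $2n-3$ have size $\asymp q^{-r/2}$, and the others have size $\asymp q^{-r}$. So
$$|D(g_r)|^{-1/2}\asymp q^{r(N-n+3/2)}.$$
As $n$ divides $r$, we have $f_r-f_{r-1}=(1-q^{-1})q^{r-r/n}$. Hence Proposition~\ref{prop:Steinberg} and Lemma~\ref{lemm:transvection} give
$$\St_r(g_r)\asymp q^{rN}\cdot q^{r-r/n}\cdot q^{-r(n-1)}=q^{r(N-n+2-1/n)}.$$
Dividing, we obtain the first assertion. For $n=3$ the two quantities are $q^{3r/2}$ and $q^{5r/3}$, which gives the last one.
\end{proof}

The centralisers of the $g_r$ are split tori, so they are all conjugate in $\GL_n(F)$. Thus the constant in Theorem~\ref{thm:Weyl} really depends on the position of the torus relative to $K$, and not only on its conjugacy class in $G$.

\end{document}
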